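\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{dfn}[lem]{Definition}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\F{\mathcal F}

\begin{document}

\title{A Geometric Characteristic Splitting for Singular Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct a geometric characteristic splitting for compact topological manifolds with a locally CAT(0) metric and convex boundary, in every dimension $n\ge3$, including $n=4$. The splitting encloses every complete flat hypersurface, closed or not. This extends a theorem of Leeb and Scott on closed flat hypersurfaces in Riemannian manifolds.
\end{abstract}

\section{Introduction}

The torus decomposition of Jaco, Shalen \cite{JS} and Johannson \cite{Jo} has a geometric counterpart in all dimensions $n\ge 3$, due to Leeb and Scott \cite{LS}. A compact Riemannian manifold with non-positive curvature and convex boundary, if it is not closed and flat, can be cut along canonical closed flat hypersurfaces into Seifert and atoroidal pieces. Each closed flat hypersurface lies in a Seifert piece or is parallel to a canonical one. Kropholler \cite{Kr} and Scott and Swarup \cite{SS} obtained algebraic versions for Poincar\'e duality groups. These split the fundamental group, but they do not produce submanifolds or describe a metric.

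In this paper we remove two hypotheses from the theorem of Leeb and Scott. The first is smoothness. For us a \emph{non-positively curved manifold} is a connected topological manifold with a complete, locally CAT(0) length metric. In each dimension $n\ge4$ there are closed manifolds of this kind which carry no Riemannian metric of non-positive curvature \cite{DJ,DJL}. Even the topological content of the result is of interest in dimension four, where surgery theory is not available for general fundamental groups and where counterexamples to the Borel conjecture have been announced \cite{OAI}.

\medskip\noindent
{\bf Decomposition Theorem in Dimension Four.} {\em Let $M$ be a closed non-positively curved topological $4$-manifold which is not flat. Then finitely many disjoint, tamely embedded, $\pi_1$-injective closed flat $3$-manifolds cut $M$ into Seifert and atoroidal pieces. Every $\pi_1$-injective map of the $3$-torus into $M$ is homotopic into a Seifert piece or into one of these $3$-manifolds.}
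\medskip

The second hypothesis is that the hypersurfaces to be enclosed are closed. A flat hypersurface which does not close up need not be carried by any subgroup, so the algebraic theory does not see it. Schroeder \cite{Sch} proved that a compact Riemannian manifold of non-positive curvature which contains a complete flat hypersurface also contains a closed one. Kapovich and Kleiner \cite{KK} proved the corresponding result for CAT(0) Poincar\'e duality groups of dimension three. We locate all flat hypersurfaces, for singular metrics and in every dimension. The terms used below are defined in sections \ref{prelim} and \ref{cross}.

\medskip\noindent
{\bf Singular Decomposition Theorem.} {\em Let $M$ be a compact non-positively curved manifold of dimension $n\ge3$ with convex boundary, and suppose that $M$ is not closed and flat. There is a canonical finite family $\F$ of closed flat hypersurfaces, immersed totally geodesically and without crossings in the interior of $M$, with the following properties.
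\begin{enumerate}
\item For any $\epsilon>0$, inserting flat interval bundles of width $2\epsilon$ along $\F$ gives a non-positively curved manifold $M_\epsilon$ in which the members of $\F$ are embedded and disjoint. The collapsing map $M_\epsilon\to M$ is a uniform limit of homeomorphisms.
\item The pieces into which $\F$ cuts $M_\epsilon$ are Seifert or atoroidal.
\item Every locally isometric map $\R^{n-1}\to M$, periodic or not, comes from a vertical flat in a Seifert piece, or is parallel to a member of $\F$ or to a component of $\partial M$.
\end{enumerate}
If the metric is Riemannian, one may take $\epsilon=0$ and $M_\epsilon=M$.}
\medskip

The thickening cannot be omitted, because a Seifert piece may have empty interior in $M$. Nor can compactness be weakened to finiteness of the volume.

We take from \cite{LS} the plan of cutting along isolated hypersurfaces. The argument there starts from the abelian group carried by the intersection of two closed hypersurfaces, and we have no such group to start from. We use instead configurations of three half-flats with a common boundary, together with their parallel sets. In dimension three this idea is due to Kapovich and Kleiner \cite{KK}. The main step is that the parallel class of the common boundary is locally constant (Proposition \ref{rigid}). The passage to embedded hypersurfaces rests on the manifold recognition theorem of Lytchak and Nagano \cite{LN}.

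Section \ref{prelim} collects background. In section \ref{flats} we study how flats cross, and prove that the isolated ones are parallel to periodic ones. In section \ref{decomp} we construct $M_\epsilon$ and identify the pieces. Section \ref{examples} gives examples for the two limitations just mentioned.

\section{Preliminaries}\label{prelim}

Until section \ref{examples}, $M$ is as in the Singular Decomposition Theorem, $X$ is its universal cover and $\Ga$ is the deck group. Thus $X$ is a proper CAT(0) space which is not isometric to $\R^n$. As in \cite{LS}, convexity of the boundary means that a geodesic segment with an interior point in $\partial X$ lies in $\partial X$.

\bigskip\noindent
{\bf Non-positive curvature.} Our general reference is \cite{BH}. A \emph{$d$-flat} is a subset isometric to $\R^d$, and a \emph{flat} is an $(n-1)$-flat. A flat is \emph{periodic} if its stabiliser in $\Ga$ acts cocompactly on it. By invariance of domain, a flat which meets $\partial X$ is a component of $\partial X$, and $X$ contains no $n$-flat. A sequence of $d$-flats meeting a bounded set has a subsequence which converges locally uniformly to a $d$-flat.

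Two $d$-flats are \emph{parallel} if their Hausdorff distance is finite. A $d$-flat in a bounded neighbourhood of a closed convex set is parallel to one inside that set. The union $P(E)$ of all $d$-flats parallel to $E$ is closed and convex, and splits canonically as a metric product with $E$ as one factor. For an $(n-2)$-flat $L$ we write
\[ P(L)=L\times Y . \]

\begin{lem}\label{proj}
If $C\subset L\times Y$ is isometric to a Euclidean space or half-space, then its projection to $Y$ is isometric to a Euclidean space or half-space.
\end{lem}
\begin{proof}
The projection $C\to L$ is affine; let $A$ be its linear part. If two points of $C$ differ by the vector $v$, then their images in $Y$ have squared distance $|v|^2-|Av|^2$. This is a positive semidefinite quadratic form in $v$.
\end{proof}

\begin{lem}\label{hyp}
The spaces $Y$ are Gromov hyperbolic, with a constant independent of $L$.
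\end{lem}
\begin{proof}
For a cocompact proper CAT(0) space, the geometric dimension of the asymptotic cones equals the maximal dimension of a Euclidean subspace \cite{Kl}. Here it is at most $n-1$. Let $Y_\omega$ be an ultralimit of spaces $Y$, scaled by factors tending to zero. Then $\R^{n-2}\times Y_\omega$ lies in an asymptotic cone of $X$. So $Y_\omega$ has dimension at most one and is an $\R$-tree. This is the standard criterion for uniform hyperbolicity.
\end{proof}

Hence $Y$ contains no flat half-plane, and any two ideal points of $Y$ are joined by a line. We fix $\delta$ so that parallel flats are always at distance less than $\delta$, and so that every ideal triangle in every $Y$ has a point within $\delta$ of all three sides. For a flat $F$, the second factor of $P(F)$ is bounded. Its circumcentre gives the \emph{central} flat parallel to $F$.

A flat is \emph{vertical} for $L$ if it equals $L\times\ell$ for a line $\ell\subset Y$. The ideal endpoints of $\ell$ are its \emph{ends}. By Lemma \ref{proj}, every flat in $P(L)$ is vertical. Hence so is every flat in a bounded neighbourhood of $P(L)$.

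Given a group $\Lambda$ of isometries, call a set \emph{$\Lambda$-bounded} if it lies in $\Lambda\cdot B$ for some compact $B$. The following facts are standard; compare \cite[Lemmas 2.1 and 3.1]{LS}.

\begin{lem}\label{coco}
Let $\Lambda$ act properly discontinuously by isometries on a proper metric space.
\begin{enumerate}
\item[(a)] If $(C_i)$ is an invariant, locally finite, indexed family of subsets, then each $\Lambda$-bounded subset of $C_i$ is bounded for the stabiliser of $i$.
\item[(b)] Let $S\subset\Lambda$ be finite. A $\Lambda$-bounded set on which the elements of $S$ have bounded displacement is bounded for the centraliser of $S$.
\item[(c)] A set which is bounded for two subgroups is bounded for their intersection.
\end{enumerate}
\end{lem}
\begin{proof}
For each $x$ in the set choose $g_x$ with $g_xx\in B$. In (c), choose such elements $g_x$ and $h_x$ in the two subgroups. The index $g_xi$, the tuple $(g_xsg_x^{-1})_{s\in S}$, or the element $h_xg_x^{-1}$, respectively, takes finitely many values. If $x$ and $y$ give the same value, then $g_y^{-1}g_x$ lies in the required subgroup and moves $x$ to within $\operatorname{diam}B$ of $y$.
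\end{proof}

We use Bieberbach's theorem in the following form. A discrete group of Euclidean isometries acts cocompactly on some invariant affine subspace, and a subgroup of finite index acts there by translations.

\bigskip\noindent
{\bf Topology.} Let $\hat X=X\cup(\partial X\times[0,\infty))$. This is a contractible $n$-manifold without boundary. For closed sets $A\subsetneq\hat X$, Alexander duality gives a natural isomorphism
\begin{equation}\label{AD}
\tilde H_0(\hat X\setminus A;\Z/2)\cong H^{n-1}_c(A;\Z/2).
\end{equation}
So the complement in $\hat X$ of a flat $F$ has two components, which we call its \emph{sides}. No proper closed subset of $F$ separates $\hat X$, so $F$ is the frontier of each side. For each side $U$ the set $X\setminus U$ is convex, because $F$ is convex.

\begin{lem}\label{deep}
No side of a flat $F$ lies in a bounded neighbourhood of $F$ in $X$.
\end{lem}
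\begin{proof}
For such a side $U$, nearest point projection would be a proper retraction $\bar U\to F$, so $H_c^{n-1}(\bar U;\Z/2)\ne0$. This contradicts (\ref{AD}), since $\hat X\setminus\bar U$ is connected.
\end{proof}

We need three results on topological manifolds.

\begin{itemize}
\item[(T1)] A locally compact space with an upper curvature bound is an $n$-manifold if all small punctured balls are homotopy equivalent to $S^{n-1}$. For $n=3$ it suffices that they have the homology of $S^2$. See \cite[Theorem 1.1, Lemma 2.1 and section 3]{LN}.
\item[(T2)] A cell-like map of compact $n$-manifolds which is a homeomorphism over a neighbourhood of the boundary is a uniform limit of homeomorphisms. See \cite{Si} for $n\ne4$, using the Poincar\'e conjecture when $n=3$, and \cite{Q} for $n=4$.
\item[(T3)] If $\Si\times\R^{n-2}$ is an $n$-manifold, possibly with boundary, then $\Si$ is a surface. This follows, after doubling, from the fact that homology manifolds of dimension at most two are manifolds \cite[Chapter IX]{Wi}.
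\end{itemize}

Finally we define the two types of pieces. A compact non-positively curved $n$-manifold $N$ is \emph{Seifert} if its universal cover is a metric product $\R^{n-2}\times\Si$ with $\Si$ a surface, the deck group preserves this splitting, and its image in $\operatorname{Isom}(\Si)$ is discrete. By Lemma \ref{coco}(a), the layers $\R^{n-2}\times\{y\}$ then cover closed flat manifolds. They are the fibres of a Seifert bundle over a $2$-orbifold.

We call $N$ \emph{atoroidal} if every flat in its universal cover is parallel to a boundary component. By the flat torus theorem, every $\pi_1$-injective $(n-1)$-torus is then homotopic into $\partial N$. The only exception is a twisted interval bundle over a flat manifold. This occurs as a piece only when it is all of $M$, and it may then be cut along its core, as in \cite{LS}.

\section{Flat hypersurfaces}\label{flats}

\subsection{Crossings}\label{cross}

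\begin{dfn}
A flat {\bf crosses} the flat $F$ if it meets both sides of $F$. A flat is {\bf isolated} if no flat, periodic or not, crosses it.
\end{dfn}

If $F'\ne F$ does not cross $F$, then it misses exactly one side of $F$. We denote this side by $U(F,F')$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] Crossing is symmetric. If $F\neq F'$ do not cross, then $U(F,F')$ and $U(F',F)$ are disjoint.
\item[(b)] Two crossing flats are vertical for some $(n-2)$-flat $L$, and their four ends are distinct.
\item[(c)] A limit of isolated flats is isolated.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that $F'\ne F$ does not cross $F$. The connected set $U(F,F')$ lies in one side of $F'$, and its frontier $F$ lies in the closure of that side. So $F$ misses the other side, which is therefore $U(F',F)$.

(b) The convex set $F\cap F'$ disconnects the Euclidean space $F'$. Hence it is a slab $L\times I$, where $I$ is a compact interval or a point. So $F$ and $F'$ lie over lines in $Y$ whose intersection is compact and non-empty. Such lines have no common end.

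(c) Meeting both sides of a given flat is an open condition.
\end{proof}

Let $F=L\times\ell$, and let $c\in\partial_\infty Y$ be different from the ends of $\ell$. For a ray $\rho$ to $c$ and large $t$, the set $L\times\rho[t,\infty)$ lies in one side of $F$. This side does not depend on $\rho$, and we say that $c$ \emph{lies on} it. A vertical flat crosses $F$ exactly when its ends lie on different sides of $F$. With Lemma \ref{basic}(b), this shows that a flat parallel to an isolated flat is isolated.

\begin{dfn}
An $(n-2)$-flat $L$ is {\bf singular} if $Y$ has at least three ideal points. Given distinct $a,b,c\in\partial_\infty Y$, a {\bf triangle} consists of vertical flats $F_a,F_b,F_c$ with ends $\{b,c\}$, $\{c,a\}$, $\{a,b\}$. For $x\in\{a,b,c\}$ we write $U_x$ for the side of $F_x$ on which $x$ does not lie.
\end{dfn}

\begin{lem}\label{triangle}
The sets $U_a,U_b,U_c$ are disjoint from each other and from the three flats. The set $K=\hat X\setminus(U_a\cup U_b\cup U_c)$ lies in $L\times N$, where $N\subset Y$ is a bounded neighbourhood of the three lines.
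\end{lem}
\begin{proof}
Any two of the flats have a common end, so they do not cross. Since $a$ is an end of $F_b$, we have $U_a=U(F_a,F_b)$, and similarly for the other pairs. The first claim now follows from Lemma \ref{basic}(a).

Choose $y\in Y$ within $\delta$ of the three lines, and let $N$ be the closed $\delta$-neighbourhood of their union. By convexity of the metric, each line is properly homotopic in $N$ to the union of two of the rays $ya$, $yb$, $yc$. Each ray is used twice. So the values of any class in $H^{n-1}_c(L\times N;\Z/2)$ on the three flats add up to zero. By (\ref{AD}), any two points outside $L\times N$ are therefore separated by an even number of the flats.

A point of $U_a\cap(L\times N)$ is within $\delta$ of $X\setminus U_a$, and hence of $F_a$. So Lemma \ref{deep} gives a point $q\in U_a$ outside $L\times N$. A point of $K$ outside $L\times N$ would be separated from $q$ by $F_a$ alone, which is impossible.
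\end{proof}

\begin{lem}\label{vertical}
If $L$ is singular, then every flat which crosses a vertical flat is vertical.
\end{lem}
\begin{proof}
Suppose that a non-vertical flat $F'$ crosses the vertical flat $F_c=L\times\ell$, and complete $F_c$ to a triangle. The slab $F'\cap F_c$ contains an $(n-2)$-flat $L'$. As $F'$ is not vertical, $L'$ is not parallel to $L$, so it projects onto $\ell$. Following $\ell$ towards $a$, we find points of $L'$ arbitrarily far from $F_a$, on the side opposite to $U_a$.

If $F'$ crossed $F_a$, then $F'\cap F_a$ would contain a hyperplane of $F'$ which is not parallel to $L'$. The convex hull of these two hyperplanes is $F'$, so $F'$ would lie in $P(L)$ and be vertical. Hence $F'$ misses $U_a$, and likewise $U_b$.

The component of $F'\setminus F_c$ which is not in $U_c$ therefore lies in $K\subset P(L)$. Its closure is a half-space, whose projection to $Y$ contains $\ell$ and a point outside $\ell$. By Lemma \ref{proj}, $Y$ contains a flat half-plane. This is a contradiction.
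\end{proof}

\subsection{Local finiteness for singular flats}

For singular $L$, let $C(L)$ be the set of points of $P(L)$ which lie within $\delta$ of all three flats of some triangle. It is a non-empty union of parallels of $L$, and it depends only on the parallel class of $L$.

\begin{prop}\label{rigid}
A bounded subset of $X$ meets $C(L)$ for only finitely many parallel classes of singular $(n-2)$-flats $L$.
\end{prop}
\begin{proof}
Otherwise there are pairwise non-parallel singular $L_i$ which meet a bounded set, and triangles $F^i_a,F^i_b,F^i_c$ with $L_i$ within $\delta$ of each flat. There are three half-flats bounded by $L_i$, one towards each vertex. Each $F^i_x$ is at Hausdorff distance at most $\delta$ from the union of two of them.

Pass to a subsequence along which all these objects converge. The limit $L$ of the $L_i$ bounds three half-flats, which determine points $a,b,c\in\partial_\infty Y$. The limits $F_x$ of the $F^i_x$ are vertical, with ends $\{b,c\}$, $\{c,a\}$, $\{a,b\}$. So $a,b,c$ are distinct, $L$ is singular and the $F_x$ form a triangle. We show that $L_i$ is parallel to $L$ for all large $i$, which is a contradiction.

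Suppose first that some $F^i_x$ crosses some $F_z$. By Lemma \ref{vertical}, both flats are vertical for $L$ and also for $L_i$. Their intersection is then at finite Hausdorff distance from both $L$ and $L_i$, as required.

Suppose now that there is no such crossing. For $z\ne x$, the flat $F_x$ meets the side of $F_z$ opposite to $U_z$. For large $i$ so does $F^i_x$, which therefore misses $U_z$. Thus
\[ F^i_x\subset K\cup U_x . \]
Every point of $F^i_x$ is within $2\delta$ of one of the other two flats of its triangle, and these miss $U_x$. So $F^i_x\cap U_x$ lies within $2\delta$ of $F_x$. By Lemma \ref{triangle}, $F^i_x$ lies in a bounded neighbourhood of $P(L)$, and hence is vertical for $L$. It follows that $L$ lies in a bounded neighbourhood of each of the three flats $F^i_x$. As these have no end common to all three, $L$ lies in a bounded neighbourhood of $L_i$.
\end{proof}

Let $L$ be singular. We call an isolated vertical flat \emph{peripheral}. By Lemma \ref{vertical}, a vertical flat is peripheral exactly when it has a side on which no ideal point of $Y$ lies. We call this its \emph{outer} side.

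\begin{lem}\label{periph}
Let $L$ be singular.
\begin{enumerate}
\item[(a)] Every point $p\in X\setminus P(L)$ lies in the outer side of a peripheral flat.
\item[(b)] The peripheral flats which meet a bounded set fall into finitely many parallel classes.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Fix a segment $\sigma$ from $p$ to a vertical flat, and a finite Borel measure $\mu$ on $\hat X$ with full support. For a vertical flat $F$, let $V(F)$ be the side containing $p$. If $F_i\to F$, then a path in $V(F)$ misses $F_i$ for large $i$. So each point of $V(F)$ eventually lies in $V(F_i)$, and $\mu(V(F))$ is lower semicontinuous in $F$. The vertical flats which meet $\sigma$ form a compact family. Choose one of them, $F$, for which $\mu(V(F))$ is least.

Suppose that an ideal point $c$ lies on $V(F)$, and form a triangle with $F_c=F$. Then $U_a\cup U_b\subset V(F)$. Since $p$ lies in neither $U_c$ nor $K$, we may assume that $p\in U_a$. The segment $\sigma$ leaves $U_a$, so it meets $F_a$. But
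\[ \mu(V(F_a))=\mu(U_a)\le\mu(V(F))-\mu(U_b), \]
which contradicts minimality. So $F$ is peripheral with outer side $V(F)$.

(b) It suffices to consider peripheral flats $F_i$ which converge to a flat $F$. Then $F$ is peripheral. Form a triangle with $F_c=F$, so that $U_c$ is its outer side. For large $i$ the isolated flat $F_i$ misses $U_a$ and $U_b$, as in the previous proof. By Lemma \ref{triangle}, every ideal point other than $a,b,c$ lies on $U_a$ or $U_b$. So the ends of $F_i$ belong to $\{a,b,c\}$.
\end{proof}

\subsection{Finiteness and periodicity for isolated flats}

\begin{lem}\label{periodic}
A central flat $F$ which is peripheral for a singular $L$ is periodic.
\end{lem}
\begin{proof}
We may assume that $L\subset F$. Let $\Ga_L$ be the stabiliser of the parallel class of $L$, and let $H$ be the stabiliser of $F$ in $\Ga_L$. By Lemmas \ref{periph}(b) and \ref{coco}(a),
\begin{equation}\label{star}
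\text{every $\Ga_L$-bounded subset of $F$ is $H$-bounded.}
\end{equation}
By Proposition \ref{rigid} and Lemma \ref{coco}(a), the set $C(L)$ is $\Ga_L$-bounded, and hence so is $L$. Thus $L$ is $H$-bounded. Bieberbach's theorem gives an affine subspace $E\subset F$ on which $H$ acts cocompactly, and $L$ lies in a bounded neighbourhood of $E$. If $E=F$ we are done.

Otherwise $E$ is parallel to $L$. A subgroup $A$ of finite index in $H$ translates $E$ and preserves both components of $F\setminus E$. So $A$ acts on all of $F$ by translations. By Lemma \ref{coco}(b), $F$ is bounded for the centraliser of $A$ in $\Ga$. This centraliser permutes the orbits of $A$, each of which is at finite Hausdorff distance from $L$. So it lies in $\Ga_L$. Hence $F$ is $\Ga_L$-bounded, and (\ref{star}) shows that $H$ acts cocompactly on $F$ after all.
\end{proof}

\begin{prop}\label{finite}
The central isolated flats form a locally finite family. Hence they are periodic and fall into finitely many $\Ga$-orbits.
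\end{prop}
\begin{proof}
If the family is not locally finite, there are isolated flats $F_i$ converging to an isolated flat $F_\infty$ to which none of them is parallel. The convex functions $f_i=d(\cdot,F_i)$ on $F_\infty$ are unbounded, and they tend to zero locally uniformly. Fix $o\in F_\infty$, and let $B_i\subset F_\infty$ be the largest closed ball about $o$ on which $f_i\le\delta$. The radius of $B_i$ tends to infinity, and $f_i(x_i)=\delta$ at some boundary point $x_i$.

Move $x_i$ into a fixed compact set by an element of $\Ga$, and pass to a limit. We obtain isolated flats $F$ and $F'$, a half-space $h\subset F$ within $\delta$ of $F'$, and a point of $F$ at distance exactly $\delta$ from $F'$. By the choice of $\delta$, the two flats are not parallel.

Both flats are vertical for $L=\partial h$, and they have exactly one common end. So $L$ is singular and both are peripheral. By Lemma \ref{periodic}, the central flats parallel to them are periodic. By Lemma \ref{coco}(c), $h$ is bounded for the intersection of the two stabilisers. Bieberbach's theorem then shows that this intersection acts cocompactly on both central flats. So they are parallel, a contradiction.

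The last assertion follows from Lemma \ref{coco}(a) and the compactness of $M$.
\end{proof}

\section{Geometric decomposition}\label{decomp}

Let $\tilde\F$ be the family of central isolated flats which are not parallel to a component of $\partial X$. These flats lie in the interior of $X$, and no two of them cross or are parallel. By Proposition \ref{finite} they cover a finite family $\F$ of closed flat hypersurfaces immersed in $M$. This family depends only on the metric.

\subsection{Thickening the hypersurfaces}

Order the sides of the flats of $\tilde\F$ by inclusion. Passing to the opposite side reverses this order. By Lemma \ref{basic}(a), any two flats have nested sides. If $U\subset U''\subset U'$ are sides of $F,F'',F'$, then $F''$ meets every segment from $F$ to $F'$. So only finitely many sides lie between two given ones. By Dunwoody's construction \cite{Du}, the sides are therefore the oriented edges of a tree $T$, whose edges correspond to the flats of $\tilde\F$.

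At a vertex $v$, the sides $U$ of the incident flats which point away from $v$ are disjoint. Put
\[ X_v=X\setminus\bigcup U . \]
This is a closed convex set containing the incident flats. Every other flat of $\tilde\F$ lies in the closure of one of these sides $U$.

Form $X_\epsilon$ from the disjoint union of the $X_v$ by attaching, for each edge $F$, a slab $F\times[-\epsilon,\epsilon]$ to the two copies of $F$. All gluings are along closed convex sets, so $X_\epsilon$ is CAT(0) \cite[II.11]{BH}. Collapsing the slabs gives a $\Ga$-equivariant map $\pi:X_\epsilon\to X$, which is proper because $\tilde\F$ is locally finite. We set $M_\epsilon=X_\epsilon/\Ga$.

Each fibre $\pi^{-1}(x)$ is a non-empty finite subtree of $T$. Indeed, orient each edge whose flat misses $x$ towards the side containing $x$. The fibre is the set of points of $T$ towards which all these edges point, so it is connected. Only finitely many edges point away from a given vertex $v$, since their flats meet a segment from $x$ to $X_v$. By following such edges we reach the fibre. Finally, the edges of the fibre are the finitely many flats through $x$.

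To show that $X_\epsilon$ is a manifold we need the next lemma. Its homological part is a special case of Raymond's separation theorem \cite{Ray}.

\begin{lem}\label{half}
Let $x\in F\in\tilde\F$, let $U$ be a side of $F$, and let $B$ be a small open ball about $x$. Then $(B\cap\bar U)\setminus\{x\}$ is acyclic, and it is contractible if $n\ge4$.
\end{lem}
\begin{proof}
We use integer coefficients. Let $B^+$ and $B^-$ be the intersections of $B$ with the closures of the two sides, and let $B^0=B\cap F$. These sets are convex, so they and their open subsets are ANRs.

The ball $B$ is a contractible $n$-manifold, and $B^0\cong\R^{n-1}$ is closed in it. By Alexander duality $B\setminus B^0$ has the homology of two points, so both sets $B^\pm\setminus B^0$ are acyclic. By duality again, $H_c^*(B^\pm)=0$. The natural map
\[ H^*(A,A\setminus\{x\})\to H^*_c(A) \]
is an isomorphism for the contractible manifolds $A=B$ and $A=B^0$. By the Mayer--Vietoris sequences it is also one for $A=B^\pm$. Hence the sets $B^\pm\setminus\{x\}$ are acyclic.

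If $n\ge4$, then $B\setminus\{x\}$ and $B^0\setminus\{x\}$ are simply connected. By van Kampen's theorem the sets $B^\pm\setminus\{x\}$ are simply connected, and so they are contractible.
\end{proof}

\begin{prop}\label{manifold}
The space $M_\epsilon$ is an $n$-manifold, and $M_\epsilon\to M$ is a uniform limit of homeomorphisms.
\end{prop}
\begin{proof}
The map $\pi$ is a homeomorphism over the complement of the flats of $\tilde\F$, and in particular near $\partial X$. The open slabs are manifolds. It remains to examine a point $x\in X_v$ which lies on some incident flats $F_1,\dots,F_m$. Let $U_j$ be the side of $F_j$ pointing away from $v$.

A small ball $B$ about $x$ in $X$ is obtained from $B\cap X_v$ by attaching the sets $B\cap\bar U_j$ along the discs $B\cap F_j$. The ball of the same radius in $X_\epsilon$ is obtained by attaching Euclidean half-balls along the same discs. Now remove $x$ from both. For $n\ge4$, the attached sets are contractible in both cases, by Lemma \ref{half}. So the two punctured balls are homotopy equivalent, and $B\setminus\{x\}\simeq S^{n-1}$. For $n=3$ the same comparison shows that they have the same homology. By (T1), $X_\epsilon$ is a manifold.

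The fibres of $M_\epsilon\to M$ are finite trees, so (T2) gives the second assertion.
\end{proof}

The flats $F\times\{0\}$ cover disjoint embedded hypersurfaces of $M_\epsilon$, some of which may be one-sided. They cut $M_\epsilon$ into finitely many compact manifolds. The universal covers of these \emph{pieces} are the spaces $\tilde N_v$ obtained from $X_v$ by adding a collar $F\times[0,\epsilon]$ along each incident flat. The deck group of $\tilde N_v$ is the stabiliser $\Ga_v$.

If $M$ is Riemannian, then two flats which meet either coincide or cross. So the flats of $\tilde\F$ are already disjoint, each $X_v$ is a manifold, and all that follows holds with $\epsilon=0$.

\subsection{Seifert pieces}

\begin{lem}\label{vertex}
For each singular $L$ there is a vertex $v=v(L)$ with $X_v=L\times Y_v\subset P(L)$. This set contains every non-isolated vertical flat, and it contains a parallel of every vertical flat.
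\end{lem}
\begin{proof}
Let $\mathcal P$ be the set of vertical flats in $\tilde\F$, and let $U_F$ be the outer side of $F\in\mathcal P$. A vertical flat which is not parallel to $F$ has an end on the other side of $F$, and so misses $U_F$. By Lemma \ref{basic}(a) the sets $U_F$ are disjoint.

We claim that they cover $X\setminus P(L)$. By Lemma \ref{periph}(a), a point $p$ of this set lies in the outer side of some peripheral flat. By (\ref{AD}), two distinct parallel flats have three complementary components. One of these is the open slab between them, by invariance of domain. So the outer sides of parallel peripheral flats agree outside $P(L)$, and $p$ lies in the outer side of every flat in the parallel class. The outer side of a component of $\partial X$ misses $X$. Hence the class contains no such component, and its central flat belongs to $\mathcal P$. This proves the claim.

A flat of $\tilde\F\setminus\mathcal P$ does not lie in $P(L)$, so it meets some $U_F$. Its edge therefore lies beyond the edge $F$ in $T$. Thus $\mathcal P$ is exactly the set of edges at one vertex $v$, and
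\[ X_v=X\setminus\bigcup_{F\in\mathcal P}U_F\subset P(L). \]
This includes the case where $\mathcal P$ is empty and $T$ is a point. Each parallel of $L$ lies in $U_F$ or misses it, so $X_v$ is a product $L\times Y_v$. The last assertion follows from the first paragraph.
\end{proof}

\begin{prop}\label{seifert}
For $v=v(L)$, the piece $\tilde N_v/\Ga_v$ is Seifert.
\end{prop}
\begin{proof}
We have $\tilde N_v=L\times\Si$, where $\Si$ is $Y_v$ with strips attached. By (T3), $\Si$ is a surface. It is Gromov hyperbolic and has at least three ideal points. Every flat in $\tilde N_v$ is vertical. So the parallels of $L$ are the only $(n-2)$-flats which lie in a bounded neighbourhood of each flat of $\tilde N_v$. Hence $\Ga_v$ preserves the splitting.

Let $G$ be the closure of the image of $\Ga_v$ in $\operatorname{Isom}(\Si)$. We must show that $G$ is discrete; the Riemannian model for this step is \cite{Eb}. A locally compact group acting effectively on a connected surface is a Lie group \cite{MZ}. So it suffices to show that the identity component $G^0$ is trivial.

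First, $G^0$ is solvable. Auslander's theorem \cite[8.24]{Ra} concerns the image of a discrete subgroup of a Lie group in the quotient by a closed, connected, solvable normal subgroup. It says that the closure of this image has solvable identity component. We apply it to $\Ga_v\subset\operatorname{Isom}(L)\times G$ and the translations of $L$. The resulting closed subgroup of $O(n-2)\times G$ maps onto $G$, because $O(n-2)$ is compact. So its identity component maps onto $G^0$.

Second, $G$ has no finite orbit in $\partial_\infty\Si$. Otherwise a subgroup $\Lambda$ of finite index in $\Ga_v$ fixes an ideal point $\xi$. A finite generating set of $\Lambda$ has bounded displacement along a ray to $\xi$ in a layer $\{x\}\times\Si$. By Lemma \ref{coco}(b), this ray is bounded for the centre of $\Lambda$. But central elements have bounded displacement everywhere, so they fix $\partial_\infty\Si$ pointwise. A group which fixes three ideal points has bounded orbits in $\Si$, and this is a contradiction.

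Now suppose that $G^0$ has unbounded orbits. It has no non-abelian free subgroup. So, by the classification of actions on hyperbolic spaces \cite[8.2]{Gr}, either its limit set has one or two points, or it has a unique fixed point at infinity. Since $G^0$ is normal, this gives a finite orbit of $G$, which we have excluded.

Hence $G^0$ fixes a point of $\Si$ and is compact. Its fixed set is invariant under the cocompact group $G$, so $G^0$ fixes $\partial_\infty\Si$ pointwise. It therefore preserves the central line $\ell$ joining two given ideal points, and fixes $\ell$ pointwise. Add an open collar to $\Si$ and extend the action. Being connected, $G^0$ preserves both sides of $\ell$.

Let $g\in G^0$ have finite order. The homeomorphism which equals $g$ on one side of $\ell$ and the identity on the other has finite order and fixes an open set. By Newman's theorem (see \cite{MZ}) it is the identity. This holds for each side, so $g=1$. A compact connected Lie group without torsion is trivial.
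\end{proof}

\subsection{The decomposition}

Let $F'$ be any flat in $X$. If it is not isolated, then by Lemma \ref{basic}(b) it is vertical for a singular $L$, and by Lemma \ref{vertex} it lies in $X_{v(L)}$. If it is isolated, then it is parallel to a flat $F$ which belongs to $\tilde\F$ or is a component of $\partial X$.

Now let $w$ be a vertex which is not of the form $v(L)$. Every flat in $\tilde N_w$ is parallel to a flat $F'\subset X_w$. This flat is isolated: otherwise it would lie in some $X_w\cap X_{v(L)}$, and so would equal the flat of an edge between these two vertices. Take $F$ as above.

Suppose that $F$ is neither incident to $w$ nor a component of $\partial X$ inside $X_w$. Then $F$ lies in the closure of the side pointing away from $w$ of some incident flat $F''\ne F$. Every segment from $F$ to $F'$ meets $F''$. So $F''$ is parallel to $F$, contrary to the definition of $\tilde\F$. Hence $F'$ is parallel to a boundary component of $\tilde N_w$, and this piece is atoroidal.

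Together with Propositions \ref{manifold} and \ref{seifert}, this proves the Singular Decomposition Theorem, in the following form.

\begin{thm}\label{main}
Let $M$ be a compact non-positively curved manifold of dimension $n\ge3$ with convex boundary, which is not closed and flat. The central isolated flats which are not parallel to the boundary cover a finite family $\F$ of closed flat hypersurfaces. The thickening $M_\epsilon$ is a non-positively curved manifold, and $M_\epsilon\to M$ is a uniform limit of homeomorphisms. The family $\F$ cuts $M_\epsilon$ into Seifert and atoroidal pieces. Every flat in the universal cover of $M$ is the image of a vertical flat in a Seifert piece, or is parallel to a lift of a member of $\F$ or of a boundary component.
\end{thm}

By the flat torus theorem \cite[II.7]{BH}, a virtually abelian subgroup of $\Ga$ of rank $n-1$ preserves a flat. If this flat is isolated, the subgroup preserves the central flat parallel to it. If not, the flat lies in exactly one $X_v$, and the subgroup fixes the Seifert vertex $v$. As all the manifolds involved are aspherical, this gives the enclosing property for $\pi_1$-injective maps of closed flat manifolds. In particular, we obtain the Decomposition Theorem in Dimension Four.

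\section{Two examples}\label{examples}

Let $S$ be a complete hyperbolic surface, and let $\Delta\subset S$ be a subsurface with geodesic boundary. Cut two copies of $S\times S^1$ along $\Delta\times\{\theta\}$ and glue them crosswise. The result is a double cover $M$ of $S\times S^1$, branched along the geodesics $\partial\Delta\times\{\theta\}$. It is a non-positively curved $3$-manifold \cite[4.4]{Gr}, and its universal cover $X$ is a branched cover of $\mathbb H^2\times\R$.

Four vertical strips meet along each branch line $L\subset X$, with angle $\pi$ between consecutive ones. So $P(L)$ contains the product of $L$ with a $4$-valent tree. In particular $L$ is singular, and $X$ contains flats.

\bigskip\noindent
{\bf The thickening is needed.} Let $S$ be closed. Suppose that $P(L)$ has an interior point. Away from the branch locus, the only parallel line field is the vertical one, so some vertical line would be parallel to $L$. This is impossible, because $L$ maps to a horizontal line in $\mathbb H^2\times\R$. Hence $X_{v(L)}$ has empty interior, and the flats of $\tilde\F$ are not disjoint.

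\bigskip\noindent
{\bf Compactness is needed.} Let $S$ be the thrice-punctured sphere, made from two ideal triangles, and let $\Delta$ be one of them. Then $M$ is complete and has finite volume.

Let $F\subset X$ be a flat. Away from the branch locus, $F$ is locally a vertical plane. A horizontal geodesic at a height different from $\theta$ never meets the branch locus. So $F$ contains a vertical strip over a complete geodesic $c\subset\mathbb H^2$, lying between two consecutive lifts of the height $\theta$.

Suppose that $c$ crosses an edge of the ideal triangulation. Then the boundary of this strip meets a branch line transversally at a point $p$. The space of directions at $p$ is the double cover of $S^2$ branched at two antipodal points. The directions of $F$ form a closed geodesic of length $2\pi$ in it, lying over a great circle which separates those two points. But the preimage of such a circle is a single circle of length $4\pi$, a contradiction.

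Hence $c$ is an edge, and it runs from cusp to cusp. So $M$ contains no closed flat hypersurface along which to cut. It is not atoroidal, since $X$ contains flats and has no boundary. It is neither flat nor Seifert, since all flats lie over edges and so do not fill $X$. Thus Theorem \ref{main} fails for $M$. By Lemma \ref{proj}, the products $M\times T^{n-3}$ give such examples in every dimension $n\ge3$.

\end{document}
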